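# Rayleigh-Jeans law of citations from cumulative advantage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frahm and Shepelyansky found that the citations of scientists and universities are well fitted by a Rayleigh-Jeans (RJ) distribution over a postulated exponential spectrum, the RJE model. We derive this distribution, including its spectrum, from a stochastic process of cumulative advantage. The exact solution is a three-parameter RJ law that has the RJE model and the Tsallis-Pareto law as limiting cases. We then prove a sharp ceiling on the top shares of RJE curves at a given Gini coefficient. Fifteen of the 33 published data sets, including five of the eight universities, exceed this ceiling in the share of the top 1%, by up to 13 percentage points. Another limiting case of our law has two parameters, as the RJE model does, and an elementary Lorenz curve. On these fifteen data sets it lowers the largest error in the three reported shares from at least 5.6 points on average to 1.1 points.

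## 1. Introduction

The citations of a scientist are spread very unevenly over his or her articles, and the Lorenz curve and Gini coefficient $G$ are now common measures of this inequality [1–4]. Frahm and Shepelyansky [1] analyzed 25 scientists and 8 universities and found an average $G=0.81$ for Nobel laureates. They described all 33 distributions by the RJE model, which they and Ermann had developed for wealth [5,6]. The spectrum of this model is an ansatz, and the interactions that should thermalize citations are discussed only heuristically. Deviations at the largest citation numbers are mostly attributed in [1] to low statistics.

An older description rests on the cumulative advantage of Yule, Simon and Price [7–9]. In its versions for a single author, a fixed number of citations is distributed with each new article [10,11]. This gives the Tsallis-Pareto (Lomax) distribution [12], whose Lorenz curves were studied in [2,3]. Growth with an increasing number of links per node was considered in [13], and urn models with general arrival times in [14].

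Here we join the two descriptions. We add to the fixed citation inflow a term proportional to the reputation already accumulated. The resulting process produces the RJE model, shows where that model must fail, and supplies a replacement with the same number of parameters. The reduction of preferential attachment to a Yule process is a known technique (see, e.g., [15]), and the relation between growth rates and occupation numbers appears in [16]. To our knowledge, the derivation of the RJE spectrum, the ceiling and the two-parameter law (11) are new.

Section 2 specifies the data, Section 3 defines the models and Section 4 constructs their curves. Section 5 gives the results, Section 6 the assumptions behind them and Section 7 a discussion. The proofs are in the Appendix.

## 2. Data sets

We use only the numbers published in [1]. Tables 1 and 2 of that work list, for each data set, $G$ and the citation shares of the bottom 50%, top 10% and top 1%. We collected no data and ran no simulations. All model values below are hand evaluations of closed formulas.

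## 3. Rayleigh-Jeans distribution and citation growth

In the RJ distribution a level of energy $E$, identified with a citation number, has the occupation

$$\rho=\frac{T}{E-\mu},\tag{1}$$

where $T$ is the temperature and $\mu$ the chemical potential. The RJE model takes $E=(e^{as}-1)/(e^a-1)$ with a uniformly distributed level index $s\in[0,1]$. Multiplying (1) by the density of states $ds/dE$ gives the probability density

$$f(E)\propto\frac{1}{[1+(e^a-1)E]\,[1+(e^b-1)E]},\qquad b=\ln(1-1/\mu),\qquad 0\le E\le1 .\tag{2}$$

Positive temperature means $b>0$. The case $a=0$ is the standard (RJS) model. The rescaled energy of [1] is the mean of (2),

$$\varepsilon=\frac1{b-a}\left(\frac a{e^a-1}-\frac b{e^b-1}\right).$$

We now define the growth process. An article with $c$ citations has the weight $c+c_0$, where $c_0>0$ is the initial attractiveness. A background item of initial weight $W_0\ge0$ represents earlier work. It competes for citations but is not counted in the record.

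At step $j=1,\dots,N$, article $j$ appears and brings the total weight to $W_j$. Then $m_j$ citations are given one after another. Each goes to an item chosen with probability proportional to its current weight, and raises that weight by one. Thus $W_1=W_0+c_0$ and $W_{j+1}=W_j+m_j+c_0$. We take

$$m_j=M+gW_j,\qquad M,g\ge0,\tag{3}$$

with fractional parts carried forward, that is, $\sum_{i\le j}m_i=\lfloor\sum_{i\le j}(M+gW_i)\rfloor$.

The term $M$ is the fixed inflow of the Price model. The term $gW_j$ counts the readers attracted by the existing record. For a university, the articles are replaced by scientists in order of arrival.

## 4. Construction of Lorenz and Pareto curves

Let $Q(q)$ be the citation number at the relative rank $q\in[0,1]$, counted from the top. The Pareto curve is the inverse function of $Q$. The share of the top fraction $q$ and the Gini coefficient are

$$S(q)=\frac1{\langle c\rangle}\int_0^qQ,\qquad \langle c\rangle=\int_0^1Q,\qquad G=2\int_0^1S-1 .$$

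The Lorenz curve is $w(h)=1-S(1-h)$.

We let $N\to\infty$ at fixed $c_0$, with finite limits

$$gN\to\delta,\qquad \frac M{M+c_0}\to\xi=1-n,\qquad \frac{W_0}{N(M+c_0)}\to\frac{e^{\delta d}-1}\delta .\tag{4}$$

Here $\delta,d\ge0$ and $0\le\xi\le1$. We assume $\delta+\xi>0$, and $d>0$ if $\xi=1$. Formulas at $\delta=0$ are understood as limits. Define

$$x(q)=\frac{e^{\delta(q+d)}-1}{\delta},\qquad 
\lambda(q)=\int_q^1\Big(\delta+\frac\xi x\Big)=\delta(1-q)+\xi\ln\frac{1-e^{-\delta(1+d)}}{1-e^{-\delta(q+d)}} .\tag{5}$$

We will see that the expected citation number of article $qN$ tends to the *profile*

$$Q(q)=c_0\big(e^{\lambda(q)}-1\big).\tag{6}$$

Its top share $S$ depends only on $(\delta,\xi,d)$. For uniformly distributed $q$, the variable $\lambda(q)$ has a density $\nu$ on $[0,\lambda(0)]$, given by

$$\nu(\lambda(q))=\frac1{\delta+\xi/x(q)} .\tag{7}$$

We set $\nu=0$ beyond $\lambda(0)$. Since $x$ increases and $\lambda$ decreases, $\nu$ is nonincreasing.

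## 5. Results

### 5.1. The RJ law of a growing citation record

Let $\tau_k$ be a sum of independent exponential variables with rates $c_0,c_0+1,\dots,c_0+k$.

**Theorem 1.** *In the limit (4), the fraction of articles with $k$ citations converges in probability to*

$$\rho_k=\frac{\nu_k}{k+c_0},\qquad \nu_k=\mathbb E\,\nu(\tau_k).\tag{8}$$

*The empirical top share converges uniformly, in probability, to the top share $S_\rho$ of this distribution. If $S$ and $G$ belong to the profile (6), then*

$$0\le S_\rho(q)-S(q)\le\frac{\nu(0)}{c_0}\,\frac{Q(q)}{\langle c\rangle},\qquad 0\le G_\rho-G\le\frac{2\nu(0)}{c_0}.\tag{9}$$

Equation (8) is the RJ distribution (1) with $\mu=-c_0$ and a density of states proportional to $\nu_k$. The RJ denominator arises because the time that an article spends with $k$ citations is inversely proportional to $k+c_0$. The decrease of the density of states, assumed in [1], follows because $\tau_k$ increases with $k$.

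For large $c_0$ the Lorenz curve is that of the profile, whose probability density is

$$f(c)=\frac{\nu\big(\ln(1+c/c_0)\big)}{c+c_0}.\tag{10}$$

**Theorem 2.** *The law (10) has the following special cases.*

*(a) For $\xi=1$ it is, up to scale, the RJE model with $b=\lambda(0)$ and $a=b-\delta$. Every RJE model with $a,b>0$ arises in this way.*

*(b) For $\xi=0$ it is the RJS model with $b=\delta$.*

*(c) For $d=0$, that is, without background,*

$$S(q)=\frac1{1-\sigma}\left[\left(\frac{1-e^{-\delta q}}{1-e^{-\delta}}\right)^{n}-\sigma q\right],\qquad \sigma=\frac{n\delta}{e^\delta-1},\qquad G=\frac{2J-1}{1-\sigma},\tag{11}$$

*where $J=\delta^{-1}\sum_{k\ge1}(1-e^{-\delta})^k/(k+n)$. At $\delta=0$ this is the Tsallis-Pareto law, with $S=(q^n-nq)/(1-n)$ and $G=1/(1+n)$.*

The exponential spectrum therefore need not be postulated. It appears when the fixed inflow is much larger than the initial attractiveness.

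### 5.2. The range of the RJE model

The density (2) is symmetric under $a\leftrightarrow b$. Hence every RJE fit with $a\ne b$ has a twin with the same $\varepsilon$ and identical Lorenz and Pareto curves. For example, the Princeton fit of [1] has $a=2.79$ and $\varepsilon=0.0386$, and exactly the same curves are obtained at $a\approx7.4$.

The parameter plane is thus folded along the line $a=b$. On this line $Q\propto(1-q)/(q+d)$, and integration gives

$$S_*(q)=\frac{(1+d)\ln(1+q/d)-q}{D},\qquad G_*=1+2d-\frac1D,\qquad D=(1+d)\ln\Big(1+\frac1d\Big)-1 .\tag{12}$$

The fold limits how many citations the model can assign to the top.

**Theorem 3.** *Consider any RJE curve with Gini coefficient $G$.*

*(a) If $a,b>0$, there is a unique $d$ with $G_*=G$, and for this $d$*

$$S(q)\le S_*(q)\qquad\text{for }0<q\le(1-G)/12 .\tag{13}$$

*Equality holds exactly when $a=b$.*

*(b) If $a\le0$ or $b\le0$, then $S(q)\le2q/(1-G)$ for all $q$.*

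In particular, (13) is a sharp ceiling for the top 1% whenever $G\le0.88$.

### 5.3. Citations of scientists and universities

In [1] one parameter is fixed by requiring that the model have the observed $G$, and the other is fitted. The law (11) can be used in the same way.

**Proposition 4.** *Let $1/2<G<1$, and let $\delta_G$ be the value of $b$ at which the RJS model has this Gini coefficient. For each $\delta\in[0,\delta_G]$, exactly one $n\in(0,1]$ gives the Gini coefficient $G$ in (11). These curves pass continuously from the Tsallis-Pareto curve to the RJS curve.*

Table 1 lists the 15 data sets of [1] whose top 1% share exceeds the ceiling. For each of them the bound of Theorem 3(b) is lower than the ceiling. No RJE curve with the observed $G$, for any sign of $a$ or $T$, can therefore reproduce these shares.

**Table 1.** Shares in percent of the bottom 50% / top 10% / top 1%. The data are from [1]. The ceiling is $S_*(0.01)$ at the observed $G$. For the law (11), $\delta$ is a round value chosen by inspection, and $n$ matches $G$ to three digits.

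| Name | $G$ | Data | RJE ceiling, top 1% | $\delta$ | $n$ | Law (11) |
|---|---|---|---|---|---|---|
| von Klitzing | 0.793 | 4.5 / 70.0 / 42.1 | 28.7 | 0 | 0.261 | 4.7 / 70.7 / 40.3 |
| Sapienza | 0.752 | 5.8 / 65.3 / 30.0 | 19.7 | 2 | 0.347 | 5.5 / 64.0 / 30.1 |
| Grebogi | 0.759 | 5.3 / 65.0 / 30.7 | 21.0 | 2 | 0.335 | 5.3 / 65.0 / 31.4 |
| Technion | 0.681 | 7.0 / 52.5 / 18.8 | 10.8 | 2.5 | 0.512 | 7.2 / 53.2 / 17.6 |
| Pikovsky | 0.836 | 3.3 / 76.7 / 48.5 | 41.4 | 2 | 0.212 | 3.3 / 76.2 / 48.0 |
| Zoller | 0.732 | 5.2 / 60.2 / 22.7 | 16.5 | 3 | 0.440 | 5.4 / 59.9 / 23.3 |
| ESPCI | 0.680 | 7.3 / 53.9 / 16.9 | 10.7 | 2.5 | 0.514 | 7.2 / 53.1 / 17.5 |
| Baker | 0.676 | 8.2 / 54.3 / 15.9 | 10.4 | 2.5 | 0.522 | 7.3 / 52.5 / 17.0 |
| Parisi | 0.799 | 4.1 / 70.8 / 35.4 | 30.3 | 3 | 0.307 | 3.8 / 70.0 / 36.2 |
| Shepelyansky | 0.619 | 10.9 / 49.5 / 10.8 | 6.9 | 0 | 0.616 | 10.3 / 47.0 / 13.7 |
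| Bonn | 0.752 | 4.5 / 62.3 / 22.6 | 19.7 | 4 | 0.473 | 4.2 / 61.5 / 22.6 |
| ENS | 0.686 | 7.1 / 55.0 / 13.7 | 11.2 | 3.2 | 0.561 | 6.5 / 52.8 / 15.8 |
| Devoret | 0.738 | 3.8 / 58.1 / 18.7 | 17.4 | 4.5 | 0.558 | 4.1 / 58.5 / 18.1 |
| Frahm | 0.594 | 9.8 / 40.5 / 6.8 | 6.0 | 3 | 0.778 | 9.6 / 40.1 / 7.5 |
| Ketterle | 0.753 | 3.3 / 60.8 / 20.4 | 19.9 | 4.5 | 0.515 | 3.8 / 61.0 / 20.6 |

In the first nine rows every RJE curve misses the top 1% share by 5 to 13 points or more. The law (11) reproduces all three shares in these rows within 1.8 points. Over all 15 rows, the unavoidable RJE error averages 5.6 points, while the largest of the three errors of (11) averages 1.1 points. The excess in the last three rows is small, and we attach no weight to it.

The other 18 data sets lie below $S_*(0.01)$. Their RJE fits remain available as case (a) of Theorem 2.

The law (11) also improves on its Tsallis-Pareto limit [2,3], at the cost of one more parameter. At the observed $G$, that limit assigns 32.2% to the top 1% of Bonn and 42.3% to that of Princeton. The observed values are 22.6% and 20.9%. For Princeton, (11) with $\delta=6.5$ and $n=0.554$ gives 1.8 / 66.8 / 21.7, against the observed 2.6 / 68.8 / 20.9.

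## 6. Main assumptions and limits of validity

**The process is not in equilibrium.** Neither the number of articles nor the number of citations is conserved. We have thus derived the distribution proposed in [1], but not the thermalization hypothesis. Theorem 2(a) shows that even a perfect RJE fit cannot distinguish thermalization from growth.

**The process is idealized.** Like other Price models, it favors early articles [17] and ignores aging and differences in quality, which are known to matter [18]. Its application to universities is more schematic still.

**Table 1 uses the profile.** The correction for finite $c_0=\langle c\rangle\sigma/(1-\sigma)$ is controlled by (9). The bound on $G_\rho-G$ is about 0.001 for Sapienza and 0.03 for Baker. It is weaker for records with few citations per article.

**Theorem 3 concerns curves, not sampling.** It shows that refitting cannot remove the discrepancies. Their statistical significance, and a comparison over the full Pareto curves, would require the raw records.

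## 7. Discussion

We have shown that cumulative advantage with the inflow (3) produces an exact RJ distribution. Its chemical potential is minus the initial attractiveness, and its density of states is given explicitly by (7) and (8). The RJS, RJE and Tsallis-Pareto descriptions are limits of this one solution.

The RJE limit has a tail exponent fixed at one, followed by a sharp cutoff. The law (11) has the adjustable tail exponent $1/(1-n)$ and reaches well above the RJE ceiling with the same number of parameters. The ceiling does not depend on the growth process, so it also applies to RJE descriptions of wealth [6] and word frequencies [19].

The mechanism can be tested on citation histories. If $M$, $g$ and $c_0$ are constant during a career, then $n$ should stay constant while $\delta$ grows in proportion to the number of articles.

## Appendix

### A1. Proof of Theorem 1

**Total weight.** The rounding rule gives

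$$W_j=W_0+c_0+\sum_{i<j}(M+c_0+gW_i)-\theta_j,\qquad 0\le\theta_j<1 .$$

Divided by $N(M+c_0)$, this is the Euler scheme for $x'=1+\delta x$ with a vanishing error. By the discrete Gronwall lemma, $W_j/[N(M+c_0)]-x(j/N)\to0$ uniformly in $j\le N+1$. Put

$$P_i=\prod_{j=i}^N\frac{W_j+m_j}{W_j}=\frac{W_{N+1}}{W_i}\prod_{j=i}^N\Big(1-\frac{c_0}{W_{j+1}}\Big).$$

If $i/N\to q>0$, the second form gives

$$\ln P_i\to\ln\frac{x(1)}{x(q)}-n\int_q^1\frac1x=\lambda(q).$$

For $d>0$ this also holds at $q=0$. From (5) we record the identity

$$(xe^\lambda)'=n\,e^\lambda .\tag{A1}$$

**Individual articles.** Write $z^{(k)}=z(z+1)\cdots(z+k-1)$. Let $z_i$ be the weight of article $i$, and consider one citation given when the total weight is $U$. Since $(z+1)^{(k)}-z^{(k)}=kz^{(k)}/z$, this citation multiplies the expectation of $z_i^{(k)}z_{i'}^{(l)}$, for $i\ne i'$, by $1+(k+l)/U$.

The values of $U$ are deterministic. Over all citations given after the arrival of article $i$, the product of $1+1/U$ equals $P_i$. Hence the final weight satisfies $\mathbb Ez_i=c_0P_i$.

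For $i/N\to q>0$, the sum of $1/U$ is bounded and its largest term tends to zero. Therefore $\prod(1+k/U)=P_i^k(1+o(1))$. If also $i'/N\to q'>q$, we split the product at the arrival of article $i'$ and obtain

$$\mathbb E\,z_i^{(k)}z_{i'}^{(l)}\to c_0^{(k)}e^{k\lambda(q)}\;c_0^{(l)}e^{l\lambda(q')}.$$

Let $K(t)$ be the Yule process that starts at $0$ and jumps from $k$ to $k+1$ at rate $k+c_0$. Its law is negative binomial and is determined by the moments $\mathbb E(K(t)+c_0)^{(k)}=c_0^{(k)}e^{kt}$. The two citation numbers thus converge to independent variables distributed as $K(\lambda(q))$ and $K(\lambda(q'))$.

By dominated convergence, the fraction $\rho_k^N$ of articles with $k$ citations has vanishing variance, and its mean tends to

$$\rho_k=\int_0^1\mathbb P\big(K(\lambda(q))=k\big)\,dq=\int_0^\infty\nu(t)\,\mathbb P(K(t)=k)\,dt .$$

The function $(k+c_0)\,\mathbb P(K(t)=k)$ is the density of the time $\tau_k$ at which $K$ leaves the state $k$. This proves (8). It also shows that

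$$\int_0^\infty\mathbb P(K(t)=k)\,dt=\frac1{k+c_0}.\tag{A2}$$

**Lorenz curve.** We first show that $N^{-1}\sum_iP_i\to\int_0^1e^\lambda$. For $d>0$ this follows from bounded convergence. For $d=0$ we have $n>0$, and Fatou's lemma gives the lower bound. The upper bound follows from $c_0\sum_iP_i\le W_{N+1}$, because $W_{N+1}/(Nc_0)\to x(1)/n$, which equals $\int_0^1e^\lambda$ by (A1).

The expected mean citation number therefore tends to $\sum_kk\rho_k=\langle c\rangle$. Scheffé's lemma then gives $\mathbb E\sum_k(1+k)|\rho_k^N-\rho_k|\to0$. For any nonnegative distribution with finite positive mean and any $q>0$,

$$\langle c\rangle\,S(q)=\min_{y\ge0}\big[\,qy+\mathbb E(c-y)_+\big],\tag{A3}$$

and the minimum is attained at the value $y$ of rank $q$. The expectations in (A3) converge uniformly in $y$, so the top shares converge uniformly in $q$.

**Distance from the profile.** Let $\bar K(t)=\mathbb EK(t)=c_0(e^t-1)$ and

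$$H(t)=\mathbb E(K(t)-y)_+-(\bar K(t)-y)_+=\mathbb E(y-K(t))_+-(y-\bar K(t))_+ .$$

Jensen's inequality gives $H\ge0$. Put $\phi(c)=(y-c)_+/(c+c_0)$, which is nonincreasing. By (A2) and the substitution $c=\bar K(t)$,

$$\int_0^\infty H\,dt=\sum_{k\ge0}\phi(k)-\int_0^\infty\phi\le\phi(0)=\frac y{c_0}.$$

The values of $\mathbb E(c-y)_+$ for the law (8) and for the profile differ by $\int\nu H$, which lies between $0$ and $\nu(0)y/c_0$. Formula (A3) gives $S_\rho\ge S$, and the choice $y=Q(q)$ gives the upper bound in (9). Integration over $q$ gives the bound on $G$. ∎

### A2. Proof of Theorem 2

(a) For $\xi=1$, (A1) gives $xe^\lambda=x(1)$, so $\nu(t)=1/[\delta+e^t/x(1)]$. Since $1+\delta x(1)=e^{\delta(1+d)}$, formula (10) becomes

$$f(c)\propto\frac1{(c+c_0)\,(c+c_0e^{\delta(1+d)})},\qquad 0\le c\le B=c_0(e^b-1).$$

From $e^b=x(1)/x(0)$ we find $(e^b-1)e^{-\delta(1+d)}=e^{b-\delta}-1$. Putting $E=c/B$ now yields (2) with $a=b-\delta$.

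At fixed $\delta$, the value of $a$ falls from $\infty$ to $0$ as $d$ goes from $0$ to $\infty$. So all pairs $b\ge a>0$ occur, and the remaining pairs follow from the symmetry of (2). The relation $Q\propto[x(1)-x(q)]/x(q)$ also gives

$$Q(q)\propto\frac{\sinh\kappa(1-q)}{\sinh\kappa(q+d)},\qquad\kappa=\frac\delta2 .\tag{A4}$$

(b) For $\xi=0$, the function $\nu$ is constant on $[0,\delta]$.

(c) By (A1), $\int_0^qe^\lambda=x(q)e^{\lambda(q)}/n$. This equals $1/\sigma$ at $q=1$ and is proportional to $(1-e^{-\delta q})^n$, which gives $S$. The number $J$ is the integral over $q$ of the power in (11). Its series follows from the substitution $y=1-e^{-\delta q}$. ∎

For Table 1 we used a faster series, obtained from the binomial expansion:

$$J=(1-e^{-\delta})^{-n}\Big[1-\frac{H_n}\delta+\frac1\delta\sum_{k\ge1}\Big|\binom nk\Big|\frac{e^{-k\delta}}k\Big],\qquad H_n=\int_0^1\frac{1-y^n}{1-y}\,dy .$$

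### A3. Proof of Theorem 3

Let $Y\in[0,1]$ have the decreasing density $Q/\langle c\rangle$. Then $\mathbb P(Y\le q)=S(q)$ and $A:=\mathbb EY=(1-G)/2$. If a change of parameters alters $\ln Q$ at the rate $\varphi$, then

$$\partial_\varphi S(q)=\operatorname{Cov}\big(\mathbf 1_{Y\le q},\varphi(Y)\big),\qquad\partial_\varphi A=\operatorname{Cov}\big(Y,\varphi(Y)\big).\tag{A5}$$

In particular, a decreasing $\varphi$ increases $G$.

**Part (b).** By symmetry we may assume $a\le0$. On the scale of (2), $dQ/dq=-1/f(Q)$, so

$$-(\ln Q)'\propto\big[1+(e^a-1)Q\big]\big[Q^{-1}+e^b-1\big].$$

Both factors are positive and nonincreasing in $Q$, hence nondecreasing in $q$. The density of $Y$ is therefore log-concave, and its hazard rate is nondecreasing. This gives $\mathbb P(Y>q)\le e^{-qS'(0)}$ and thus $S'(0)\le1/A$. Concavity of $S$ gives $S(q)\le q/A$.

**Part (a).** We use (A4) and show that $S(q)$ decreases with $\kappa$ when $G$ is held fixed.

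*Step 1: the two parameter directions.* For $\kappa>0$ put $u=\partial_\kappa\ln Q$ and $v=-\partial_d\ln Q$, as functions of the rank $s$. Let $y=\kappa(s+d)$, $z=\kappa(1-s)$ and $F(y)=(y\coth y)'$. Then

$$-u'=F(y)+F(z),\qquad -v'=\kappa^2/\sinh^2y .$$

Direct differentiation gives $F(0)=0$ and

$$F'(y)=\frac{2(y\cosh y-\sinh y)}{\sinh^3y}>0,\qquad F'(y)+2F(y)\coth y=2 .$$

The derivatives of the numerator and denominator of $F'$ have the ratio $4y/(3\sinh2y)$, which decreases from $2/3$. By the monotone form of l'Hôpital's rule, $F'$ also decreases from $2/3$. Thus $F$ is increasing and concave, and with $F_0=F(y+z)=F(\kappa(1+d))$,

$$F_0\le-u'\le2F_0 .\tag{A6}$$

Moreover,

$$\Big(\frac{u'}{v'}\Big)'=\frac{\sinh^2y}{\kappa}\,\big[2-F'(z)+2F(z)\coth y\big]>0 .\tag{A7}$$

*Step 2: a path of constant $G$.* Since $u$ and $v$ decrease, $G$ increases strictly with $\kappa$ and decreases strictly with $d$. The latter also holds at $\kappa=0$, where $v=1/(s+d)$. As $d\to0$, the integral $\int Q$ diverges while $\int sQ$ stays bounded, so $G\to1$.

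Given $(\kappa_1,d_1)$, each $\kappa\in[0,\kappa_1]$ therefore has a unique $d(\kappa)\in(0,d_1]$ with the same $G$. This function is smooth for $\kappa>0$ and continuous at $0$, where the curve is (12).

*Step 3: response ratios.* Fix $0<q\le A/6$ and put $\ell=1-S(q)$. Insert $\varphi(Y)=\varphi(1)-\int_0^1\varphi'(s)\mathbf 1_{Y\le s}\,ds$ into (A5). This gives

$$r_\varphi:=\frac{\partial_\varphi S(q)}{-\partial_\varphi A}=\frac{\int_0^1R\,(-\varphi')\,C\,ds}{\int_0^1(-\varphi')\,C\,ds},$$

where $C(s)=-\operatorname{Cov}(Y,\mathbf 1_{Y\le s})>0$ and $R(s)=\operatorname{Cov}(\mathbf 1_{Y\le q},\mathbf 1_{Y\le s})/C(s)$. Explicitly,

$$R(s)=\frac{\ell}{A-\mathbb E[Y\mid Y\le s]}\quad(s\le q),\qquad R(s)=\frac{S(q)}{\mathbb E[Y\mid Y>s]-A}\quad(s\ge q).$$

So $R\ge\ell/A$ on $(0,q]$, and $R$ decreases strictly on $[q,1)$.

*Step 4: $r_u\le\ell/A$.* Put $\bar u=\mathbb E[u(Y)\mid Y>q]$ and $m=\mathbb E[Y\mid Y>q]\ge A$. By (A5), the claim is equivalent to

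$$\mathbb E\big[Y(u(Y)-\bar u)\big]\le0 .$$

On the event $Y\le q$, (A6) gives $u(Y)-\bar u\le2F_0m$. Since the density decreases, $\mathbb E[Y;Y\le q]\le q/2$. This event therefore contributes at most $F_0mq$.

The event $Y>q$ contributes $\ell\operatorname{Cov}(Y,u(Y)\mid Y>q)$, which by (A6) is at most $-\ell F_0\operatorname{Var}(Y\mid Y>q)$. Conditionally on this event, $Y-q$ has a decreasing density. By Khinchin's representation it is the product of a uniform variable on $[0,1]$ and an independent factor. Its second moment is thus at least $4/3$ times its squared mean, and its variance is at least $(m-q)^2/3$.

Using $\ell m=A-\mathbb E[Y;Y\le q]\ge A-q/2$, we obtain

$$\mathbb E\big[Y(u(Y)-\bar u)\big]\le F_0m\Big[q-\frac13\Big(A-\frac q2\Big)\Big(1-\frac qA\Big)^2\Big]\le F_0mA\Big[\frac16-\frac{275}{1296}\Big]<0 .$$

*Step 5: conclusion.* By Steps 3 and 4, the function $R-r_u$ changes sign exactly once, from positive to negative, at some $s_0$. Its integral against $(-u')C$ vanishes. The ratio $\omega=v'/u'$ decreases strictly by (A7), so

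$$\int_0^1(R-r_u)(-v')\,C\,ds=\int_0^1(R-r_u)\big(\omega-\omega(s_0)\big)(-u')\,C\,ds>0 .$$

Thus $r_v>r_u$. Along the path of Step 2, $\ln Q$ changes at the rate $u-d'(\kappa)v$, and $\partial_uA=d'(\kappa)\,\partial_vA$. It follows that

$$\frac{dS(q)}{d\kappa}=(-\partial_uA)\,(r_u-r_v)<0 .$$

The unique maximum of $S(q)$ is therefore at $\kappa=0$, that is, at $a=b$. ∎

### A4. Proof of Proposition 4

Let $\delta>0$ and $d=0$. Write $\lambda=\delta(1-q)+\xi\Lambda$ with $\Lambda=\int_q^1 1/x$. Then

$$\partial_\xi\ln Q=\frac\Lambda\lambda\cdot\frac\lambda{1-e^{-\lambda}} .$$

The ratio $\Lambda/(1-q)$ is the average of a decreasing function over $[q,1]$, so it decreases with $q$. Hence $\Lambda/\lambda$ decreases, and so does the second factor. By (A5), the Gini coefficient increases strictly with $\xi$. It starts from its RJS value at $\xi=0$ and, by (11), tends to $1$ as $\xi\to1$.

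For $\xi=0$, the function $\partial_\delta\ln Q=(1-q)/(1-e^{-\delta(1-q)})$ decreases with $q$. The RJS value therefore increases strictly with $\delta$, from $1/3$ to $1$. This gives existence and uniqueness of $n$ for $0<\delta\le\delta_G$. At $\delta=0$ the solution is $n=1/G-1$. Continuity in $\delta$ follows from the continuity of (11) and the strict monotonicity in $n$. ∎
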